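\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{maincor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}

\title{Fiberwise convexity of the planar and spatial\\ restricted three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee proved, with computer assistance, that the Moser-regularized planar Hill lunar problem is fiberwise convex below its critical energy. We settle the corresponding question for the circular restricted three-body problem, planar or spatial, for every mass ratio. The regularized component around a primary is fiberwise convex at all energies below the first critical value if and only if that primary carries at most half of the total mass. In that case the flow is a reparametrized Finsler geodesic flow on $S^2$ or $S^3$. Around the heavier primary, convexity is lost at a single threshold strictly below the critical energy. We also extend Lee's theorem to the spatial Hill problem, and we prove fiberwise convexity around the lighter centre of the Euler problem, as expected by Kim. No computer calculation is used.
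\end{abstract}

\section{Introduction}

Let $n\in\{2,3\}$ and $\omega\in[0,1]$, and put $Aq=\omega(-q_2,q_1,0)$. For $n=2$, third coordinates are omitted throughout. We consider Hamiltonians
\begin{equation}\label{eq:H}
H(q,p)=\tfrac12|p|^2-\ip{p}{Aq}-W(q)=\tfrac12|p-Aq|^2-\Omega(q),
\qquad \Omega=W+\tfrac12|Aq|^2 .
\end{equation}
\emph{Hill's lunar problem} is the case $\omega=1$, $W=1/|q|+q_1^2-\frac12q_2^2-\frac12q_3^2$. Our main subject is the potential of two primaries,
\begin{equation}\label{eq:W}
W(q)=\frac m{|q-a|}+\frac M{|q-b|},\qquad
0<m\le M,\quad m+M=1,\quad a=Me_1,\quad b=-me_1 .
\end{equation}
For $\omega=1$ this is the \emph{circular restricted three-body problem}. Hill's problem is its rescaled limit near $a$ as $m\to0$. For $\omega=0$ it is \emph{Euler's problem of two fixed centres}.

Let $o$ be an attracting centre, and suppose that the component of the Hill region $\{\Omega\ge c\}$ around $o$ is bounded and contains no other centre. Let $\Sigma_c^o$ be the part of $H^{-1}(-c)$ lying over this component. Following Moser \cite{Mos}, regard $p\in\R^n\subset S^n=\R^n\cup\{\infty\}$ as the base point and $o-q$ as a covector at $p$. The \emph{regularized component} $\overline{\Sigma}{}_c^o$ is the closure of $\Sigma_c^o$ in $T^*S^n$.

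We call $\overline{\Sigma}{}_c^o$ \emph{fiberwise convex} if it is a smooth hypersurface and each of its fibers bounds a convex body with the origin in its interior. We call it \emph{fiberwise strictly convex} if in addition all fibers have positive definite second fundamental form. It is then the unit cosphere bundle of a Finsler metric on $S^n$, in general non-reversible, and the regularized flow is a time change of the geodesic flow.

\subsection*{Previous results}

For the restricted three-body problem below the first critical value, the regularized components are fiberwise \emph{star-shaped}. This is due to Albers, Frauenfelder, van Koert and Paternain \cite{AFKP} in the plane and to Cho, Jung and Kim \cite{CJK} in space. Aydin \cite{Ayd} proved the corresponding contact property for the spatial Hill four-body problem, which contains the spatial lunar problem as a special case.

Fiberwise \emph{convexity} up to the critical energy has been established in three planar model problems.
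\begin{itemize}
\item Cieliebak, Frauenfelder and van Koert \cite{CFK} proved it for the rotating Kepler problem.
\item Lee \cite{Lee} proved it for Hill's lunar problem, by a computer-assisted argument.
\item Kim \cite{Kim} proved it for the Euler problem with equal masses. For unequal masses he showed that it fails around the heavier centre near the critical energy. On numerical evidence he expected it to hold around the lighter centre \cite[Remark~1.5]{Kim}.
\end{itemize}
For the restricted three-body problem itself the question is stated as open in \cite{Fra,Lee,Kim}, and to our knowledge it has remained open.

Recently Liu and Salom\~ao proved that the double cover of the regularized planar Hill problem is convex in suitable symplectic coordinates on $\R^4$ \cite{LS1}. They also proved that the planar restricted problem is dynamically convex below the first critical value for sufficiently small $m$ \cite{LS2}. Those notions of convexity are different from the one studied here. We do not use these results, and we make no claim about dynamical convexity.

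\subsection*{New results}

For the potential \eqref{eq:W}, let $L$ be the critical point of $\Omega$ on the segment between the primaries, and put $c_1=\Omega(L)$. In the restricted three-body problem and in the Euler problem, $-c_1$ is the first critical value of $H$. Energies $-c$ below it correspond to $c>c_1$.

\begin{mainthm}[The lighter primary]\label{thm:A}
Let $n\in\{2,3\}$, $0<m\le\frac12$ and $0\le\omega\le1$. Then $\overline{\Sigma}{}_c^a$ is fiberwise strictly convex for every $c>c_1$.
\end{mainthm}

The case $\omega=0$ confirms Kim's expectation.

\begin{mainthm}[The heavier primary]\label{thm:B}
Let $n\in\{2,3\}$, $0<m<\frac12$ and $\omega=1$. There is a number $c_*=c_*(m,n)>c_1$ such that:
\begin{enumerate}
\item[(i)] for $c>c_*$, the component $\overline{\Sigma}{}_c^b$ is fiberwise strictly convex;
\item[(ii)] for $c_1<c<c_*$, it has a fiber that does not bound a convex set.
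\end{enumerate}
Moreover $c_*\le\Omega(q_\sigma)$, where $q_\sigma$ is the point of the segment $[b,a]$ with
\[
\frac{|q_\sigma-b|}{|q_\sigma-a|}=\sigma:=
\min\Big\{\Big(\frac M{3m}\Big)^{1/3},\Big(\frac M{3m}\Big)^{1/4}\Big\}.
\]
In particular $c_*-c_1=O(\sqrt m)$ as $m\to0$.
\end{mainthm}

For equal masses the two components are symmetric. The two theorems therefore give the following answer to the open question.

\begin{maincor}
In the planar or spatial circular restricted three-body problem, the regularized component around a primary of mass $\mu\in(0,1)$ is fiberwise convex for all energies below the first critical value if and only if $\mu\le\frac12$. In that case the regularized flow is, at each such energy, a time change of a Finsler geodesic flow on $S^n$.
\end{maincor}

The method also treats the limiting problems.

\begin{mainthm}[Problems of Hill type]\label{thm:C}
Let $n\in\{2,3\}$ and $W=1/|q|+\frac12\ip{Tq}{q}$, with $T$ symmetric. Suppose that the largest eigenvalue $\lambda$ of $T+A^{\mathsf T}A$ is positive and that $T+\frac45\lambda I$ is positive definite. Then $\overline{\Sigma}{}_c^0$ is fiberwise strictly convex for every $c>\frac32\lambda^{1/3}$, that is, for every energy below the first critical value.
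\end{mainthm}

Hill's lunar problem has $T=\operatorname{diag}(2,-1,-1)$ and $\lambda=3$. So Theorem~\ref{thm:C} contains Lee's theorem for $n=2$ and extends it to $n=3$. It also covers the Hill four-body problem of Burgos-Garc\'ia and Gidea \cite{BG}, where $T\ge-I$ and $\lambda\ge\frac32$, and it recovers the rotating Kepler problem, where $T=0$ and $\lambda=1$.

\subsection*{Method}

We do not estimate the curvature of the fibers. Each fiber is a level set of $W$ plus an affine function. Raise the energy until a curvature first vanishes. The fiber is still convex at that moment, and this constrains the third and fourth derivatives in the flat direction. These constraints do not see the affine function, so the momentum and the energy drop out (Section~\ref{sec:crit}). Theorem~\ref{thm:C} follows in a few lines. For two primaries the constraints become relations between Legendre polynomials (Section~\ref{sec:bad}), and we show that they have no solution in the Hill region of the lighter primary (Section~\ref{sec:light}).

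\section{A fourth-order criterion}\label{sec:crit}

Let $B$ be a closed ball with centre $o$. Suppose that $W=\mu/|q-o|+W_0$, where $\mu>0$ and $W_0$ is smooth near $B$. We assume that, for some number $c_1$,
\begin{enumerate}
\item[(H1)] $\Omega\le c_1$ on $\partial B$;
\item[(H2)] the second derivative of $W$ along every radius of $B$ is positive on $B\setminus\{o\}$.
\end{enumerate}
The idea of confining the Hill region to a ball and differentiating along its radii comes from \cite{AFKP}. Put
\[
f_p(q)=-H(q,p)=\Omega(q)-\tfrac12|p-Aq|^2,\qquad f_p(o)=\Omega(o)=+\infty .
\]
Then $f_p\le\Omega$, and \emph{$f_p-W$ is an affine function of $q$}. For $c>c_1$ define
\[
K_c=\{q\in B:\Omega(q)\ge c\},\qquad F_{p,c}=\{q\in B:f_p(q)\ge c\}\subset K_c .
\]

\begin{lemma}\label{lem:star}
Assume (H1) and (H2), and let $c>c_1$.
\begin{enumerate}
\item[(i)] The sets $K_c$ and $F_{p,c}$ lie in the interior of $B$ and are star-shaped about $o$. In particular, $K_c$ is the component of the Hill region around $o$. The boundary $\partial F_{p,c}=B\cap\{f_p=c\}$ is a smooth radial graph depending smoothly on $(p,c)$, and $\nabla f_p\neq0$ on it.
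\item[(ii)] The set $\overline{\Sigma}{}_c^o$ is a smooth hypersurface of $T^*S^n$. Its fiber over $p\in\R^n$ is $o-\partial F_{p,c}$. Its fiber over $\infty$ is a round sphere centred at the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Along a radius of $B$, the function $f_p$ is convex, tends to $+\infty$ at $o$, and is at most $c_1$ at the other end. Its derivative is therefore negative wherever $f_p>c_1$. So the value $c$ is taken exactly once, with negative derivative, and the implicit function theorem applies. The same argument works for $\Omega$, because $|Aq|^2$ is convex.

(ii) Only a neighbourhood of $p=\infty$ needs attention. Use the base coordinate $X=p/|p|^2$. Up to sign, the corresponding fiber coordinate $Y$ is given by
\[
q-o=|X|^2Y-2\ip XY X,\qquad\text{so that}\quad |q-o|=|X|^2|Y| .
\]
After multiplication by $|q-o|$, the equation $H=-c$ becomes
\[
|Y|\Big(\tfrac12-\ip{X}{Aq}+|X|^2\big(c-W_0(q)\big)\Big)=\mu .
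\]
Since $q\in B$, we have $|Y|\to2\mu$ uniformly on $\Sigma_c^o$ as $X\to0$. Near $\{X=0,\ |Y|=2\mu\}$ the condition $q\in B$ holds automatically, and the left side is smooth with nonzero radial derivative in $Y$. Hence the closure is smooth, with fiber $\{|Y|=2\mu\}$ over $X=0$.
\end{proof}

Write $\partial_\xi^jW(q)$ for the $j$-th derivative of $t\mapsto W(q+t\xi)$ at $t=0$. The second fundamental form of $\partial F_{p,c}$, with respect to the inner normal, is
\begin{equation}\label{eq:II}
\mathrm{II}(\xi,\xi)=-\frac{\partial_\xi^2W(q)}{|\nabla f_p(q)|},\qquad \xi\perp\nabla f_p(q).
\end{equation}
We use the classical theorem of Hadamard: a closed connected embedded hypersurface of $\R^n$ with positive definite second fundamental form bounds a convex body. Together with Lemma~\ref{lem:star}, it shows that $\overline{\Sigma}{}_c^o$ is fiberwise strictly convex if and only if \eqref{eq:II} is positive definite on $\partial F_{p,c}$ for every $p\in\R^n$.

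\begin{definition}
A point $q\ne o$ and a unit vector $\xi$ form a \emph{bad pair} if
\[
\partial_\xi^2W(q)=0,\qquad \partial_\xi^3W(q)=0,\qquad \partial_\xi^4W(q)\le0 .
\]
\end{definition}

\begin{proposition}\label{prop:crit}
Assume (H1) and (H2), and let $c>c_1$. If there is no bad pair $(q,\xi)$ with $q\in K_c$, then $\overline{\Sigma}{}_c^o$ is fiberwise strictly convex.
\end{proposition}

\begin{proof}
Fix $p\in\R^n$. Call a level $\ell>c_1$ \emph{good} if $\partial F_{p,\ell}$ has positive definite second fundamental form. We must show that $c$ is good.

By Lemma~\ref{lem:star}, the good levels form an open set. All large levels are good. Indeed, $f_p-\mu/|q-o|$ is smooth on $B$. So for large $\ell$ the rescaled hypersurface $\ell(\partial F_{p,\ell}-o)$ lies in the shell $\mu/2<|x|<2\mu$. On this shell, its defining function $\ell^{-1}f_p(o+x/\ell)$ converges in $C^2$ to $\mu/|x|$ as $\ell\to\infty$.

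Suppose that $c$ is not good, and let $\ell\ge c$ be the largest level that is not good. The open set
\[
U=\{q\in B:f_p(q)>\ell\}=\bigcup_{\ell'>\ell}F_{p,\ell'}
\]
is a nested union of convex sets, hence convex. Its boundary is $\partial F_{p,\ell}$. The second fundamental form of this boundary is thus positive semidefinite, but it is not everywhere definite. By \eqref{eq:II}, there are a point $q\in\partial U\subset K_c$ and a unit tangent vector $\xi$ with $\partial^2_\xi W(q)=0$.

The tangent line $q+\R\xi$ misses the open convex set $U$. Hence, for all small $t$ of either sign,
\[
0\ \ge\ f_p(q+t\xi)-\ell=\frac{t^3}{6}\,\partial_\xi^3W(q)+\frac{t^4}{24}\,\partial_\xi^4W(q)+O(|t|^5).
\]
It follows that $(q,\xi)$ is a bad pair, a contradiction.
\end{proof}

To apply the criterion we use the generating function of the Legendre polynomials. For a unit vector $\xi$ it gives
\begin{equation}\label{eq:leg}
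\partial_\xi^j\frac1{|q-o|}=\frac{(-1)^j\,j!\,P_j(u)}{|q-o|^{j+1}},\qquad u=\frac{\ip{\xi}{q-o}}{|q-o|},
\end{equation}
where
\[
P_2(u)=\tfrac12(3u^2-1),\qquad P_3(u)=\tfrac12u(5u^2-3),\qquad P_4(u)=\tfrac18(35u^4-30u^2+3).
\]

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $S=T+A^{\mathsf T}A$, so that $\Omega=1/|q|+\frac12\ip{Sq}q$. The critical points of $\Omega$ are the solutions of $Sq=|q|^{-3}q$. So the largest critical value of $\Omega$ is $c_1=\frac32\lambda^{1/3}$.

Let $B=\{|q|\le\lambda^{-1/3}\}$. Then (H1) holds because $S\le\lambda I$. The radial second derivative of $W$ on $B$ exceeds $2\lambda-\frac45\lambda$, so (H2) holds.

Let $q\in B\setminus\{0\}$, and let $\xi$ be a unit vector with $\partial_\xi^3W(q)=0$. By \eqref{eq:leg}, either $u=0$ or $u^2=\frac35$. In the first case $\partial_\xi^4W(q)=9|q|^{-5}>0$. In the second case
\[
\partial_\xi^2W(q)=\tfrac45|q|^{-3}+\ip{T\xi}{\xi}\ge\tfrac45\lambda+\ip{T\xi}\xi>0 .
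\]
So there is no bad pair in $B$, and Proposition~\ref{prop:crit} applies.
\end{proof}

\section{Two primaries: preliminaries}\label{sec:prelim}

From now on $W$ is given by \eqref{eq:W}. For $q\neq a,b$ write
\[
r=|q-a|,\qquad R=|q-b|,\qquad \gamma=\angle(q-a,\,q-b)\in[0,\pi].
\]
Let $\varphi(s)=1/s+\frac12\omega^2s^2$. This function is strictly convex on $(0,\infty)$ and strictly decreasing on $(0,1]$. Since $mr^2+MR^2=|q|^2+mM$, we have
\begin{equation}\label{eq:Phi}
\Omega(q)\le\Phi(q):=W(q)+\tfrac12\omega^2|q|^2=m\varphi(r)+M\varphi(R)-\tfrac12\omega^2mM,
\end{equation}
with equality when $q_3=0$.

On the open segment between the primaries, $\Omega=\Phi$ is strictly convex and tends to $+\infty$ at both ends. Its minimum point is $L$. By symmetry, $L$ is a critical point of both $\Omega$ and $\Phi$ in $\R^n$. Put
\[
d=|L-a|,\qquad D=|L-b|=1-d,\qquad \alpha=\frac m{d^3},\qquad\beta=\frac M{D^3}.
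\]
Thus $a=L+de_1$ and $b=L-De_1$. Let $B_a=\{r\le d\}$ and $B_b=\{R\le D\}$.

\begin{lemma}\label{lem:const}
We have $d\le D$, with equality only if $m=M$. Moreover
\[
\frac\beta\alpha\le\frac{1+d+d^2}{1+D+D^2}\le1\qquad\text{and}\qquad\alpha+\beta>4 .
\]
If $\omega=1$, then also $\alpha<3\beta$.
\end{lemma}

\begin{proof}
The equation for $L$ is $m(d^{-2}-\omega^2d)=M(D^{-2}-\omega^2D)$. The function $s^{-2}-\omega^2s$ is positive and strictly decreasing on $(0,1)$, which gives the first claim. The same equation gives
\[
\frac\beta\alpha=\frac{d(1-\omega^2d^3)}{D(1-\omega^2D^3)}\le\frac{d(1-d^3)}{D(1-D^3)}=\frac{1+d+d^2}{1+D+D^2},
\]
because for $d\le D$ the second expression is nondecreasing in $\omega^2$. For $\omega=1$ equality holds, so $\beta/\alpha>\frac13$.

Since $\alpha d^3+\beta D^3=1$, we have
\[
\alpha+\beta=\frac{1+\beta/\alpha}{d^3+(\beta/\alpha)D^3}.
\]
The right side is nonincreasing in $\beta/\alpha$. Put $\delta=dD$, so that $d^2+D^2=1-2\delta$ and $d^3+D^3=1-3\delta$. Then
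\[
\alpha+\beta\ge\frac{3+d^2+D^2}{d^3(1+D+D^2)+D^3(1+d+d^2)}=\frac{4-2\delta}{1-2\delta-\delta^2}>4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hyp}
\begin{enumerate}
\item[(i)] On a sphere of radius $s<1$ about either primary, $\Omega$ attains its maximum at the point lying between the primaries.
\item[(ii)] The ball $B_a$ satisfies (H1) and (H2) with $c_1=\Omega(L)$.
\item[(iii)] If $\omega=1$, so does $B_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On such a sphere, the distance to the other primary lies in $[1-s,1+s]$. The function $\varphi$ is convex, and
\[
\varphi(1-s)-\varphi(1+s)=2s\Big(\frac1{1-s^2}-\omega^2\Big)>0 .
\]
The claim follows from \eqref{eq:Phi}. In particular, (H1) holds for both balls.

(ii) On $B_a$ we have $r\le d$ and $R\ge D$. By \eqref{eq:leg}, the radial second derivative of $W$ is
\[
\frac{2m}{r^3}+\frac{M(3\cos^2\gamma-1)}{R^3}\ge2\alpha-\beta>0 .
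\]

(iii) On $B_b$ the radial second derivative is $2M/R^3+m(3\cos^2\gamma-1)/r^3$. This is positive if $\cos^2\gamma\ge\frac13$. Otherwise, the identity $1=r^2+R^2-2rR\cos\gamma$ and the bound $R\le D$ give
\[
d^2+2dD=1-D^2\le r^2+\tfrac2{\sqrt3}\,rD .
\]
If $r\le\frac65d$, the right side is at most $\frac32d^2+\frac75dD<d^2+2dD$, which is impossible. So $r>\frac65d$, and
\[
\frac m{r^3}<\Big(\frac56\Big)^3\alpha<\frac23\alpha<2\beta\le\frac{2M}{R^3}.\qedhere
\]
\end{proof}

\section{Where bad pairs can occur}\label{sec:bad}

For a point $q\ne a,b$ and a unit vector $\xi$, put
\[
u=\frac{\ip\xi{q-a}}r,\qquad v=\frac{\ip\xi{q-b}}R,\qquad
\rho=\frac rR,\qquad \tau=\Big(\frac Mm\Big)^{1/3}\rho,\qquad k=\tau^3 .
\]
By \eqref{eq:leg}, the pair $(q,\xi)$ is bad exactly when
\[
P_2(u)+kP_2(v)=0,\qquad P_3(u)+k\rho P_3(v)=0,\qquad P_4(u)+k\rho^2P_4(v)\le0 .
\]
Set $z=1-3v^2\in[-2,1]$. Then $108P_3(v)^2=g(z)$ and $72P_4(v)=h(z)$, where
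\begin{align*}
g(z)&=(1-z)(4+5z)^2=16+24z-15z^2-25z^3,\\
h(z)&=35z^2+20z-28 .
\end{align*}
The same formulas hold for $u$, with $1-3u^2$ in place of $z$. A bad pair therefore satisfies
\begin{gather}
1-3u^2=-kz,\label{eq:b2}\\
g(-kz)=k^2\rho^2g(z),\label{eq:b3}\\
h(-kz)+k\rho^2h(z)\le0.\label{eq:b4}
\end{gather}
The derivation of these relations did not use $m\le M$. Note that $0\le g\le108$ on $[-2,1]$. Since $g'(z)=3(4+5z)(2-5z)$, the function $g$ increases on $[-\frac45,\frac25]$ and decreases on $[\frac25,1]$.

Define the decreasing function
\[
\Delta(s)=\frac1s-s,\qquad 0<s\le1 .
\]

\begin{proposition}\label{prop:bad}
If $(q,\xi)$ is a bad pair and $\tau<1$, then
\[
\Delta(\tau)<\frac9{20}\qquad\text{and}\qquad\Delta(\tau)\le\frac98\sin\gamma .
\]
\end{proposition}

\begin{proof}
Since $m\le M$, we have $\rho\le\tau<1$. Also $k<1$.

\medskip\noindent\emph{Step 1: $z\ge0$.}
Suppose that $z=-w$ with $0<w\le2$, and put $y=kw$. Then $0<y<w$, and $y\le1$ by \eqref{eq:b2}.

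If $w\le\frac45$, then $g(y)-g(-y)=48y-50y^3>0$. Hence $g(y)>g(-y)\ge g(-w)$, which contradicts \eqref{eq:b3}. So $w>\frac45$. Dividing \eqref{eq:b3} by $y^2=k^2w^2$ and using $\rho<1$ gives
\begin{equation}\label{eq:yw}
(1-y)\Big(5+\frac4y\Big)^2\le(1+w)\Big(5-\frac4w\Big)^2 .
\end{equation}
The left side is decreasing in $y\in(0,1]$, and the right side is increasing in $w\in[\frac45,2]$. Also, $h(y)$ is increasing for $y\ge0$, and $h(-w)$ is increasing for $w\ge\frac27$. There are two cases.

\begin{itemize}
\item Suppose $\frac54\le w\le2$. The right side of \eqref{eq:yw} is at most $27$, while the left side equals $\frac{121}3$ at $y=\frac23$. So $y>\frac23$. Then $h(y)>h(\frac23)=\frac89>0$ and $h(-w)\ge h(-\frac54)=\frac{27}{16}>0$.
\item Suppose $\frac45<w<\frac54$. The right side of \eqref{eq:yw} is less than $\frac{729}{100}$, while the left side equals $\frac{7225}{810}>8$ at $y=\frac9{10}$. So $w>y>\frac9{10}$. Then $h(y)>h(\frac9{10})=\frac{367}{20}$ and $h(-w)>h(-\frac9{10})=-\frac{353}{20}$.
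\end{itemize}
In both cases $h(y)+k\rho^2h(-w)>0$, because $0<k\rho^2<1$. This contradicts \eqref{eq:b4}. Hence $0\le z\le1$.

\medskip\noindent\emph{Step 2: an inequality between $z$ and $\tau$.}
Let $N(s)=4+3s-3s^2$. Then
\[
N(s)^2-g(s)=s^3(7+9s).
\]
For $0\le s\le1$ we have $N(s)>0$, so $\sqrt{g(s)}\le N(s)$. For $-1\le s\le0$ we have $N(s)\le\sqrt{g(s)}$: this follows from the identity if $s\ge-\frac79$, and from $N(s)\le N(-\frac79)=-\frac4{27}$ otherwise.

Now \eqref{eq:b3} and $k\rho\le\tau^4$ give
\[
N(-\tau^3z)\le\sqrt{g(-kz)}=k\rho\sqrt{g(z)}\le\tau^4N(z).
\]
Expanding the two ends, we obtain
\begin{equation}\label{eq:ztau}
4(1-\tau^4)\le3\tau^3(1+\tau)\big[z-\tau(1-\tau)z^2\big].
\end{equation}

\medskip\noindent\emph{Step 3: the first bound.}
The bracket in \eqref{eq:ztau} is increasing in $z\in[0,1]$, so it is at most $1-\tau+\tau^2$. Thus $4\le3\tau^3+4\tau^4+3\tau^6$. At $\tau=\frac45$ the right side equals $\frac{61888}{15625}<4$. Hence $\tau>\frac45$, and $\Delta(\tau)<\Delta(\frac45)=\frac9{20}$.

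\medskip\noindent\emph{Step 4: the second bound.}
The bracket in \eqref{eq:ztau} is also at most $z$. By \eqref{eq:b2}, $u^2-v^2=\frac13(1+\tau^3)z$. Therefore
\[
u^2-v^2\ge\frac{4(1-\tau^4)(1-\tau+\tau^2)}{9\tau^3}
=\frac49\,\Delta(\tau)\Big(\tau+\frac1\tau\Big)\Big(\tau+\frac1\tau-1\Big)\ge\frac89\,\Delta(\tau).
\]
On the other hand, the vectors $\nu_\pm=(q-a)/r\pm(q-b)/R$ are orthogonal, and $|\nu_+||\nu_-|=2\sin\gamma$. Since $|\xi|=1$,
\[
u^2-v^2=\ip\xi{\nu_+}\ip\xi{\nu_-}\le\tfrac12|\nu_+||\nu_-|=\sin\gamma .\qedhere
\]
\end{proof}

\section{The lighter primary}\label{sec:light}

We now show that the two inequalities of Proposition~\ref{prop:bad} cannot both hold in the Hill region of $a$. The geometric reason is that, near $L$, this region lies in a cone with vertex $L$ and half-angle $60^\circ$.

\begin{lemma}\label{lem:cone}
Let $\eta$ be a unit vector with $\ip\eta{e_1}=\frac12$. Then $\Phi(L+t\eta)<c_1$ for $0<t\le d/2$.
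\end{lemma}

\begin{proof}
Let $E(s)=1+\frac12s-\frac18s^2-\frac7{16}s^3$. Multiplying out gives
\[
256\big[(1-s+s^2)E(s)^2-1\big]=s^4\,(148-120s-87s^2-21s^3+49s^4).
\]
For $|s|\le\frac12$, the last factor is at least $148-60-22-3>0$, and $E(s)>0$. So $(1-s+s^2)^{-1/2}\le E(s)$ for $|s|\le\frac12$.

At the point $L+t\eta$ we have $r^2=d^2-dt+t^2$ and $R^2=D^2+Dt+t^2$. Hence
\begin{align*}
\Phi(L+t\eta)&\le\frac md\,E\Big(\frac td\Big)+\frac MD\,E\Big(-\frac tD\Big)+\frac{\omega^2}2|L+t\eta|^2\\
&=c_1-\frac{\alpha+\beta-4\omega^2}{8}\,t^2-\frac7{16}\Big(\frac\alpha d-\frac\beta D\Big)t^3 .
\end{align*}
The linear term vanishes because $\nabla\Phi(L)=0$. By Lemma~\ref{lem:const}, $\alpha+\beta>4\omega^2$ and $\alpha/d\ge\beta/D$.
\end{proof}

\begin{proposition}\label{prop:lobe}
If $q\in B_a\setminus\{a\}$ and $\Omega(q)>c_1$, then $\tau<1$ and
\[
\Delta(\tau)\ge\min\Big\{\frac9{20},\ \frac2{\sqrt3}\sin\gamma\Big\}.
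\]
\end{proposition}

\begin{proof}
By (H1) we have $r<d$, and so $R>D$. Write $\tau=\kappa\tau_0$, where
\[
\kappa=\Big(\frac\beta\alpha\Big)^{1/3}\le1,\qquad\tau_0=\frac{r/d}{R/D}<1 .
\]
In particular $\tau<1$. Since $\Delta(s)=2\sinh(\log(1/s))$, we have $\Delta(\kappa\tau_0)\ge\Delta(\kappa)+\Delta(\tau_0)$ and $\Delta(\kappa)\ge2\log(1/\kappa)$. The derivative of $\log(1+s+s^2)$ is at least $1$ on $[0,1]$, so Lemma~\ref{lem:const} gives
\[
\Delta(\kappa)\ge\frac23\log\frac{1+D+D^2}{1+d+d^2}\ge\frac23(D-d).
\]
Therefore
\begin{equation}\label{eq:split}
\Delta(\tau)\ge\tfrac23(D-d)+\Delta(\tau_0).
\end{equation}
Define $t_0>0$ by $R^2=D^2+Dt_0+t_0^2$.

\medskip\noindent\emph{Case 1: $t_0\ge d/2$.}
Since $\tau_0<D/R$ and $R\le D+t_0$,
\[
\Delta(\tau_0)\ge\frac{R^2-D^2}{DR}=\frac{t_0(D+t_0)}{DR}\ge\frac{t_0}D\ge\frac d{2D}.
\]
Insert this in \eqref{eq:split} and use $d=1-D$. The inequality of arithmetic and geometric means gives
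\[
\Delta(\tau)\ge\frac{4D}3+\frac1{2D}-\frac76\ge2\sqrt{\frac23}-\frac76>\frac9{20}.
\]

\medskip\noindent\emph{Case 2: $t_0<d/2$.}
Let $q_0=L+t_0\eta$, with $\eta$ as in Lemma~\ref{lem:cone}. Then $|q_0-b|=R$, and $r_0=|q_0-a|$ satisfies $r_0^2=d^2-dt_0+t_0^2<d^2$. By that lemma,
\[
\Phi(q_0)<c_1<\Omega(q)\le\Phi(q).
\]
By \eqref{eq:Phi} this means $\varphi(r_0)<\varphi(r)$. Hence $r<r_0$.

Put $t=|q-L|$ and $x=\ip{q-L}{e_1}$, so that
\begin{equation}\label{eq:rR}
r^2=d^2-2dx+t^2,\qquad R^2=D^2+2Dx+t^2 .
\end{equation}
The inequality $R^2-r^2>R^2-r_0^2$ says that $2x>t_0$. The equality $2Dx+t^2=Dt_0+t_0^2$ then gives $t<t_0$. Thus
\[
t<2x\qquad\text{and}\qquad t<d/2 .
\]
Computing twice the area of the triangle $abq$ in two ways, we get
\[
rR\sin\gamma=\sqrt{t^2-x^2}\le\tfrac{\sqrt3}2\,t .
\]
Let $\theta=(D-d)/(2D)\in[0,\frac12)$. By \eqref{eq:rR},
\[
\Delta(\tau_0)=\frac{d^2R^2-D^2r^2}{dD\,rR}
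=\frac1{rR}\Big(2x-\frac{D-d}{dD}\,t^2\Big)
\ge(1-\theta)\frac t{rR}\ge(1-\theta)\frac2{\sqrt3}\sin\gamma .
\]
Since $2D\ge1$, we have $D-d\ge\theta$. So \eqref{eq:split} yields
\[
\Delta(\tau)\ge\theta\cdot\frac23+(1-\theta)\cdot\frac2{\sqrt3}\sin\gamma
\ge\min\Big\{\frac23,\ \frac2{\sqrt3}\sin\gamma\Big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:hyp}, the ball $B_a$ satisfies (H1) and (H2). Let $c>c_1$, and suppose that $(q,\xi)$ is a bad pair with $q\in K_c$. By Proposition~\ref{prop:lobe}, $\tau<1$. Proposition~\ref{prop:bad} then gives
\[
\Delta(\tau)<\tfrac9{20}\qquad\text{and}\qquad0<\Delta(\tau)\le\tfrac98\sin\gamma .
\]
Since $243<256$, we have $\frac98<\frac2{\sqrt3}$. Hence $\Delta(\tau)<\min\{\frac9{20},\frac2{\sqrt3}\sin\gamma\}$, which contradicts Proposition~\ref{prop:lobe}. So there is no such bad pair, and Proposition~\ref{prop:crit} applies.
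\end{proof}

\section{The heavier primary}\label{sec:heavy}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Here $\omega=1$ and $m<M$. By Lemma~\ref{lem:hyp}(iii), Section~\ref{sec:crit} applies to $B=B_b$, and $K_c$ and $F_{p,c}$ now refer to this ball. Let
\[
\mathcal N=\{c>c_1:\ \overline{\Sigma}{}_c^b\text{ is not fiberwise strictly convex}\}.
\]

\medskip\noindent\emph{Step 1: $\mathcal N$ is not empty.}
As in Kim's work on the Euler problem \cite{Kim}, the obstruction is found near the critical point. Take $p=AL$. Then $f_p(L)=c_1$ and $\nabla f_p(L)=0$. For a unit vector $\eta$ with first coordinate $\eta_1$, formula \eqref{eq:leg} gives
\begin{equation}\label{eq:taylor}
f_p(L+t\eta)=c_1+(\alpha+\beta)P_2(\eta_1)\,t^2+\Big(\frac\alpha d-\frac\beta D\Big)P_3(\eta_1)\,t^3+O(t^4).
\end{equation}
Since $m<M$, Lemma~\ref{lem:const} gives $\alpha/d>\beta/D$.

Suppose that $\mathcal N$ is empty. Then
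\[
G=\{q\in B_b:f_p(q)>c_1\}=\bigcup_{c>c_1}F_{p,c}
\]
is convex. It is open, by (H1). Choose $\eta$ with $\eta_1=-1/\sqrt3$. This vector points from $L$ into $B_b$, and $P_2(\eta_1)=0$, $P_3(\eta_1)>0$. By \eqref{eq:taylor}, there is $t_1>0$ such that $L+t\eta\in G$ for $0<t\le t_1$. In particular $L\in\overline G$.

As $G$ is open, there is a unit vector $\eta'$ near $\eta$ with $P_2(\eta_1')<0$ and $L+t_1\eta'\in G$. By convexity, $L+t\eta'\in G$ for $0<t\le t_1$. But \eqref{eq:taylor} gives $f_p(L+t\eta')<c_1$ for small $t>0$, a contradiction.

\medskip\noindent\emph{Step 2: if $c\in\mathcal N$ and $c_1<c'<c$, then some $F_{p,c'}$ is not convex.}
As in \cite{Lee}, we fix $q$ and let $p$ vary. Let $q\in K_c\setminus\{b\}$. Then $q\in\partial F_{p,c}$ if and only if $|p-Aq|^2=2(\Omega(q)-c)$. Also
\[
\partial_\xi f_p(q)=\partial_\xi\Omega(q)+\ip{p-Aq}{A\xi}.
\]
Since $n\ge2$, a vector $\xi$ is tangent at $q$ to $\partial F_{p,c}$ for some $p$ if and only if
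\begin{equation}\label{eq:tangent}
\big(\partial_\xi\Omega(q)\big)^2\le2\big(\Omega(q)-c\big)\,|A\xi|^2 .
\end{equation}

Because $c\in\mathcal N$, there are $q\in K_c\setminus\{b\}$ and a unit vector $\xi$ satisfying \eqref{eq:tangent} and $\partial_\xi^2W(q)\ge0$. We claim that $A\xi\ne0$. Otherwise $n=3$ and $\xi=\pm e_3$. Then \eqref{eq:tangent} gives $q_3(m/r^3+M/R^3)=0$. So $q_3=0$ and $\partial_\xi^2W(q)=-m/r^3-M/R^3<0$, a contradiction.

Hence \eqref{eq:tangent} becomes strict when $c$ is replaced by $c'$. Let $\zeta=\pm(q-b)$, with the sign chosen so that $\Hess W(q)(\xi,\zeta)\ge0$. By (H2), $\partial_\zeta^2W(q)>0$. So for small $\varepsilon>0$, the vector $\xi'=\xi+\varepsilon\zeta$ satisfies $\partial_{\xi'}^2W(q)>0$ and still satisfies \eqref{eq:tangent} at the level $c'$. By \eqref{eq:II}, some $\partial F_{p,c'}$ has a negative normal curvature. This $F_{p,c'}$ is not convex.

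\medskip\noindent\emph{Step 3: if $c>\Omega(q_\sigma)$, then $c\notin\mathcal N$.}
Note that $\Omega(q_\sigma)\ge c_1$. By Lemma~\ref{lem:hyp}(i), the connected set $K_c$ misses the sphere about $b$ through $q_\sigma$. It therefore lies inside this sphere, and $R/r\le R/(1-R)\le\sigma$ on $K_c$.

Suppose there is a bad pair with $q\in K_c$. Apply \eqref{eq:b3} with the roles of the two primaries exchanged. We obtain $z\in[-2,1]$ such that
\[
g(-k'z)=(k'\rho')^2g(z),\qquad\text{where}\quad \rho'=\frac Rr,\quad k'=\frac mM\rho'^{\,3}.
\]
By the choice of $\sigma$, we have $k'\le\frac13$ and $k'\rho'\le\frac13$.
\begin{itemize}
\item If $z\ge0$, the left side is at least $g(-\frac13)=\frac{196}{27}$, and the right side is at most $\frac19g(\frac25)=\frac{12}5$.
\item If $z<0$, the left side is at least $\min\{g(0),g(\frac23)\}=16$, and the right side is at most $\frac{108}9=12$.
\end{itemize}
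Both cases are impossible. Proposition~\ref{prop:crit} gives $c\notin\mathcal N$.

\medskip\noindent\emph{Conclusion.}
Put $c_*=\sup\mathcal N$. Steps 1 and 3 give $c_1<c_*\le\Omega(q_\sigma)$. Statement (i) holds by the definition of $c_*$, and (ii) follows from Step 2.

Finally, let $m\to0$. Then $s=|q_\sigma-a|=1/(1+\sigma)\sim(3m)^{1/4}$. Since $\varphi(1)=\frac32$ and $\varphi'(1)=0$,
\[
\Omega(q_\sigma)=m\varphi(s)+M\varphi(1-s)-\tfrac12mM=\tfrac32+O(\sqrt m).
\]
Since $\varphi\ge\frac32$, we also have $c_1\ge\frac32-\frac12mM$. Hence $c_*-c_1=O(\sqrt m)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFKP} P. Albers, U. Frauenfelder, O. van Koert and G. P. Paternain, \emph{Contact geometry of the restricted three-body problem}, Comm. Pure Appl. Math. 65 (2012), 229--263.

\bibitem{Ayd} C. Aydin, \emph{Contact geometry of Hill's approximation in a spatial restricted four-body problem}, arXiv:2407.06927.

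\bibitem{BG} J. Burgos-Garc\'ia and M. Gidea, \emph{Hill approximation in a restricted four-body problem}, arXiv:1412.3775.

\bibitem{CJK} W. Cho, H. Jung and G. Kim, \emph{The contact geometry of the spatial circular restricted 3-body problem}, arXiv:1810.05796.

\bibitem{CFK} K. Cieliebak, U. Frauenfelder and O. van Koert, \emph{The Finsler geometry of the rotating Kepler problem}, Publ. Math. Debrecen 84 (2014); arXiv:1110.1021, under the title \emph{The Cartan geometry of the rotating Kepler problem}.

\bibitem{Fra} U. Frauenfelder, \emph{Dihedral homology and the moon}, arXiv:1204.4549.

\bibitem{Kim} S. Kim, \emph{On a convex embedding of the Euler problem of two fixed centers}, arXiv:1701.07258.

\bibitem{Lee} J. Lee, \emph{Fiberwise convexity of Hill's lunar problem}, J. Topol. Anal. 9 (2017); arXiv:1411.7573.

\bibitem{LS1} L. Liu and P. A. S. Salom\~ao, \emph{Birkhoff conjecture and finite energy foliations in Hill's lunar problem}, arXiv:2606.12912.

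\bibitem{LS2} L. Liu and P. A. S. Salom\~ao, \emph{The dynamics through the first two Lagrange necks in the small-mass restricted three-body problem}, arXiv:2611.09034.

\bibitem{Mos} J. Moser, \emph{Regularization of Kepler's problem and the averaging method on a manifold}, Comm. Pure Appl. Math. 23 (1970), 609--636.

\end{thebibliography}

\end{document}
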